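\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\vphi}{\varphi}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\tx}{\tilde x}
\newcommand{\tA}{\tilde A}
\newcommand{\tB}{\tilde B}
\newcommand{\tU}{\tilde U}
\newcommand{\tV}{\tilde V}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\vip}{\vskip.2cm}

\begin{document}

\title[Stability of the homogeneous Landau equation]
{An elementary proof of stability for the spatially homogeneous
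Landau equation with soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions of the spatially homogeneous Landau equation with
soft potentials, and give a short proof of the stability estimate of Fournier
and Gu\'erin in the quadratic Wasserstein distance. The estimate is obtained
for all $\ga\in(-3,0)$, with an explicit constant, and without supposing that
either solution has a density. We mollify the solutions and truncate the cost.
The transport cost then becomes Lipschitz continuous for the $L^1$ norm, and
its time derivative can be bounded by coupling a single Euler step. No
stochastic process and no auxiliary evolution equation has to be constructed,
and no uniqueness theorem for a linear equation is used.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The Landau equation}

The velocity distribution $f_t$ of a spatially homogeneous gas dominated by
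grazing collisions obeys the Landau equation
\begin{equation}\label{eq:landau}
\partial_t f_t(v)=\frac12\,\mathrm{div}_v\int_{\R^3}a(v-v_*)
\big[f_t(v_*)\nabla f_t(v)-f_t(v)\nabla f_t(v_*)\big]dv_*,
\qquad v\in\R^3.
\end{equation}
The matrix $a$ and its divergence $b$ are
\[
a(z)=|z|^\ga\big(|z|^2I-z\otimes z\big),\qquad b(z)=-2|z|^\ga z,
\]
and we set $a(0)=0$, $b(0)=0$. Throughout the paper $\ga\in(-3,0)$, which is the
range of soft potentials. Integrating by parts against a test function $\vphi$
brings in the operator
\begin{equation}\label{eq:L}
L\vphi(v,v_*)=\frac12\sum_{i,j=1}^3a_{ij}(v-v_*)\partial^2_{ij}\vphi(v)
+b(v-v_*)\cdot\nabla\vphi(v).
\end{equation}
For the origin of the equation and the existence of weak solutions, see
Villani \cite{V98}.

\subsection{Existing results and goals}

The first uniqueness theorem for soft potentials is due to Fournier and
Gu\'erin \cite[Theorem 1.3]{FG}. It follows from a stability estimate in the
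Wasserstein distance $\cW_2$, proved by a coupling method that goes back to
Tanaka \cite{T} and, for the Landau equation, to Funaki \cite{Fu} and
Gu\'erin \cite{Gu}. The coupling computation is short, and most of the work lies
in justifying it for weak solutions. In \cite{FG}, optimal plans are chosen
measurably in time \cite{FGM} and serve as the covariance of a space-time white
noise. Two stochastic differential equations driven by this noise are solved by
Picard iteration. The laws of their solutions are then identified with the given
weak solutions by means of a uniqueness theorem of Bhatt and Karandikar \cite{BK}.
Related couplings were later used for the Coulomb potential \cite{F}, for
weak-strong stability \cite{FHa}, and for hard potentials \cite{FHe}.

\vip

There are also analytic versions of the argument. Fournier and Perthame
\cite{FP} survey couplings given by an evolution equation in doubled variables,
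and point out that identifying the marginals is delicate when the diffusion
coefficient varies. Caja-Lopez \cite{C} has recently carried out such a program
for a large class of singular equations containing \eqref{eq:landau}. This
requires constructing a curve of transport plans that solves a degenerate
parabolic equation whose coefficients involve the optimal plans. A different
method, due to Caja-Lopez, Delgadino, Gualdani and Taskovic \cite{CDGT},
differentiates $\cW_2$ directly after a symmetrization. As explained in \cite{C},
its justification calls for $C^1$ densities locally bounded away from zero.
Finally, Tabary \cite{Ta} obtains weak-strong uniqueness by relative entropy,
under logarithmic bounds on the strong solution.

\vip

Our goal is to prove the estimate of \cite{FG} for all the weak solutions it
covers, without ever building a coupling that evolves in time. We proceed
as follows.

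(a) A transport cost with a \emph{bounded} cost function is Lipschitz
continuous for the $L^1$ norm.

(b) After \emph{mollification}, the weak formulation says that for almost every
$t$, the solution at time $t+h$ differs by $o(h)$ in $L^1$ from one Euler step
started at time $t$.

(c) So, to bound the derivative of the regularized transport cost at such a
time, it is enough to couple two Euler steps.

Besides calculus and basic measure theory, the only result we quote is the
existence of an optimal plan.

\vip

Several ingredients are borrowed. The way we couple the two Euler steps, and
the way we control the singularity (Lemma \ref{lem:coef} and Step 4 below), are
those of \cite{FG}; we reprove what we need. Our truncation of the cost appears
in \cite{FHe}. Differentiating $\cW_2$ by comparison with an Euler step is
classical for first order continuity equations, see Ambrosio, Gigli and Savar\'e
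\cite[Section 8.4]{AGS}. For jump processes, Alfonsi, Corbetta and Jourdain
\cite{ACJ} compute the derivative by duality. Wasserstein distances between
mollified measures have been used in statistics \cite{GG} and for Bellman
equations on spaces of measures \cite{CGKPR}. What we add is the combination of
(a) and (b), which makes the Euler step argument valid for measure solutions of a
second order equation.

\subsection{Some notation}

We write $C^k_b$ for the $C^k$ functions on $\R^3$ whose derivatives of orders
$0$ to $k$ are bounded, $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and $x\times y$
for the cross product. Let $\cP_2$ be the set of probability measures $f$ on
$\R^3$ with $m_2(f)=\int|v|^2f(dv)<\infty$, and put
\[
J_\ga(f)=\sup_{v\in\R^3}\int_{\R^3}|v-v_*|^\ga f(dv_*)\in(0,\infty].
\]
A measurable family of probability measures $(f_t)_{t\in[0,T]}$ is said to be in
$L^\infty([0,T],\cP_2)$ if $\sup_tm_2(f_t)<\infty$, in $L^1([0,T],\cJ_\ga)$ if
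$\int_0^TJ_\ga(f_t)dt<\infty$, and in $L^1([0,T],L^p)$ if
$\int_0^T\|f_t\|_pdt<\infty$.

\subsection{Weak solutions}

Since $\ga+1$ and $\ga+2$ lie between $\ga$ and $2$, there is a constant $C$ such
that for all $f\in\cP_2$,
\begin{equation}\label{eq:int}
\iint\big(|a(v-v_*)|+|b(v-v_*)|\big)f(dv)f(dv_*)\le C\big(J_\ga(f)+m_2(f)\big).
\end{equation}
The integrals in the next definition thus converge absolutely.

\begin{defi}\label{def:weak}
A family $f\in L^\infty([0,T],\cP_2)\cap L^1([0,T],\cJ_\ga)$ is a weak solution
to \eqref{eq:landau} if, for every $\vphi\in C^2_b$ and every $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\int\vphi(v)f_t(dv)=\int\vphi(v)f_0(dv)
+\int_0^t\iint L\vphi(v,v_*)f_s(dv)f_s(dv_*)\,ds.
\end{equation}
\end{defi}

These are exactly the weak solutions of \cite{FG} that lie in
$L^1([0,T],\cJ_\ga)$.

\subsection{The Wasserstein distance and other transport costs}

For a continuous function $c:\R^3\to[0,\infty)$ and two probability measures
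$\mu,\nu$ on $\R^3$, let
\[
\cT_c(\mu,\nu)=\inf\big\{\E[c(Y-\tY)]\;:\;Y\text{ has law }\mu,\
\tY\text{ has law }\nu\big\}.
\]
The infimum is attained \cite[Theorem 4.1]{V09}, and a minimizing pair is called
optimal. The choice $c(x)=|x|^2$ gives $\cW_2^2(\mu,\nu)$.

\subsection{A general inequality}

Here is the result we prove.

\begin{thm}\label{thm:main}
Let $T>0$, $\ga\in(-3,0)$ and $C_\ga=2\ga^2+24|\ga|+24$. If
$f,\tf\in L^\infty([0,T],\cP_2)\cap L^1([0,T],\cJ_\ga)$ are weak solutions to
\eqref{eq:landau}, then for every $t\in[0,T]$,
\[
\cW_2^2(f_t,\tf_t)\le\cW_2^2(f_0,\tf_0)
\exp\Big(C_\ga\int_0^t\big(J_\ga(f_s)+J_\ga(\tf_s)\big)ds\Big).
\]
\end{thm}

This is \cite[Theorem 1.3]{FG}, except that the assumption made there that one
of the two solutions has a density is not needed.

\subsection{Applications}

As in \cite{FG}, the theorem yields a criterion in Lebesgue spaces.

\begin{cor}\label{cor:Lp}
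Let $\ga\in(-3,0)$ and $p>3/(3+\ga)$. For a given $f_0\in\cP_2$, equation
\eqref{eq:landau} has at most one weak solution in
$L^\infty([0,T],\cP_2)\cap L^1([0,T],L^p)$.
\end{cor}

The existence of solutions in this class is a separate question, studied in
\cite[Section 3]{FG}, and we do not return to it.

\subsection{Plan of the paper}

Section \ref{sec:ineq} contains the whole proof of Theorem \ref{thm:main}.
Corollary \ref{cor:Lp} is deduced in Section \ref{sec:appli}.

\section{A general inequality}\label{sec:ineq}

Let $f$ and $\tf$ be as in Theorem \ref{thm:main}, and set
$J(t)=J_\ga(f_t)+J_\ga(\tf_t)$. We fix $\eps\in(0,1)$, which will tend to $0$ at
the very end, and a smooth probability density $\rho$ supported in
$\{|x|\le\eps\}$. The quantity we study is
\[
D(t)=\cT_c(g_t,\tg_t),\qquad\text{where}\qquad
g_t=f_t*\rho,\quad\tg_t=\tf_t*\rho,\quad c(x)=\frac{|x|^2}{1+\eps|x|^2}.
\]
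The function $c$ is even and belongs to $C^3_b$. As
$\nabla c(x)=2x/(1+\eps|x|^2)^2$, we have
\begin{equation}\label{eq:c}
0\le c(x)\le|x|^2\wedge\eps^{-1},\qquad|\nabla c(x)|\le2|x|,\qquad
\nabla^2c(x)\le2I.
\end{equation}
The error due to the regularization will be measured by
\[
r_\eps(t)=\int k_\eps(2+2|v|)\,(f_t+\tf_t)(dv),\qquad\text{where}\qquad
k_\eps(x)=8\eps x+\big(x^2\wedge\eps x^4\big).
\]

We begin with a coupling at one fixed time. Couplings at different times are
never compared, so their dependence on $t$ plays no role.

\begin{prop}\label{prop:coupling}
For each $t\in[0,T]$ there are random vectors $U,\tU,V,\tV$ with the following
properties.

(i) $V$ has law $f_t$, and $U-V$ is independent of $V$ with density $\rho$. The
same holds for $\tV$, $\tf_t$ and $\tU-\tV$. Moreover $\E[c(U-\tU)]=D(t)$.

(ii) The variable $\Delta=|V-\tV|+2\eps$ satisfies $|U-\tU|\le\Delta$ and
\[
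\cW_2^2(f_t,\tf_t)\le\E[\Delta^2]\le D(t)+r_\eps(t).
\]
\end{prop}

\begin{proof}
Let $(U,\tU)$ be optimal for $\cT_c(g_t,\tg_t)$. Given this pair, draw $V$ and
$\tV$ independently, with laws $\rho(U-v)f_t(dv)/g_t(U)$ and
$\rho(\tU-v)\tf_t(dv)/\tg_t(\tU)$. Then $(U,V)$ has law $\rho(u-v)\,du\,f_t(dv)$,
and similarly for $(\tU,\tV)$. This proves (i).

Put $Y=U-\tU$. Since $|U-V|\le\eps$ and $|\tU-\tV|\le\eps$, we have
$\Delta-4\eps\le|Y|\le\Delta$, whence
\[
\Delta^2-c(Y)=\big(\Delta^2-|Y|^2\big)+\frac{\eps|Y|^4}{1+\eps|Y|^2}
\le k_\eps(\Delta)\le k_\eps(2+2|V|)+k_\eps(2+2|\tV|).
\]
The last inequality holds because $k_\eps$ is nondecreasing and
$\Delta\le2+2\max(|V|,|\tV|)$. Taking expectations gives the upper bound in (ii).
The lower bound holds because $(V,\tV)$ has marginals $f_t$ and $\tf_t$.
\end{proof}

The main point is the following differential inequality.

\begin{prop}\label{prop:diff}
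The function $D$ is absolutely continuous on $[0,T]$, and for almost every $t$,
\[
D'(t)\le C_\ga J(t)\big(D(t)+r_\eps(t)\big).
\]
\end{prop}

Its proof uses three elementary facts. The first one is the usual maximal
coupling.

\begin{lem}\label{lem:lip}
For any probability densities $g,g',\tg,\tg'$ on $\R^3$,
\[
|\cT_c(g',\tg')-\cT_c(g,\tg)|\le\eps^{-1}\big(\|g'-g\|_1+\|\tg'-\tg\|_1\big).
\]
\end{lem}

\begin{proof}
By symmetry, it suffices to show that $\cT_c(g',\tg)\le\cT_c(g,\tg)+m/\eps$, where
$m=\int(g'-g)_+=\int(g-g')_+$, and we may assume that $m>0$. Let $(Y,\tY)$ be
optimal for $\cT_c(g,\tg)$. Given this pair, set $Y'=Y$ with probability
$1\wedge(g'/g)(Y)$, and otherwise draw $Y'$ with density $(g'-g)_+/m$. The second
case has total probability $m$. So $Y'$ has density $(g\wedge g')+(g'-g)_+=g'$,
and $\E[c(Y'-\tY)]\le\E[c(Y-\tY)]+m/\eps$ by \eqref{eq:c}.
\end{proof}

\begin{lem}\label{lem:taylor}
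Let $Y,A,B$ be random vectors in $\R^3$ with $\E[|A|^2+|B|]<\infty$ and
$\E[A\,|\,Y]=0$. Then, as $h\downarrow0$, uniformly for $\vphi$ in a bounded subset
of $C^3_b$,
\[
\E[\vphi(Y+\sqrt hA+hB)]=\E[\vphi(Y)]
+h\,\E\Big[\frac12A\cdot\nabla^2\vphi(Y)A+B\cdot\nabla\vphi(Y)\Big]+o(h).
\]
\end{lem}

\begin{proof}
We may assume that the first three differentials of $\vphi$ have norm at most $1$.
For $y,\alpha,\beta\in\R^3$, Taylor's formula gives
\begin{align*}
\big|\vphi(y+\alpha)-\vphi(y)-\alpha\cdot\nabla\vphi(y)
-\tfrac12\alpha\cdot\nabla^2\vphi(y)\alpha\big|&\le|\alpha|^2(1\wedge|\alpha|),\\
\big|\vphi(y+\alpha+\beta)-\vphi(y+\alpha)-\beta\cdot\nabla\vphi(y)\big|
&\le|\beta|\big(2\wedge(|\alpha|+|\beta|)\big).
\end{align*}
Take $(y,\alpha,\beta)=(Y,\sqrt hA,hB)$. Since $\E[A\cdot\nabla\vphi(Y)]=0$, the
remainder in the statement is at most
\[
h\,\E\Big[|A|^2\big(1\wedge\sqrt h|A|\big)
+|B|\big(2\wedge(\sqrt h|A|+h|B|)\big)\Big],
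\]
which is $o(h)$ by dominated convergence.
\end{proof}

\begin{lem}\label{lem:coef}
For $\theta<0$ and $x,\tx\in\R^3\setminus\{0\}$,
\[
\big||x|^\theta x-|\tx|^\theta\tx\big|
\le(1+|\theta|)\,(|x|\wedge|\tx|)^\theta\,|x-\tx|.
\]
\end{lem}

\begin{proof}
Suppose that $|x|\le|\tx|$. The vector on the left equals
$(|x|^\theta-|\tx|^\theta)x+|\tx|^\theta(x-\tx)$. Here $|\tx|^\theta\le|x|^\theta$,
and $0\le|x|^\theta-|\tx|^\theta\le|\theta||x|^{\theta-1}|x-\tx|$ by the mean
value theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diff}]
{\it Step 1.} We first differentiate $t\mapsto g_t$ in $L^1$. Applying
\eqref{eq:weak} to $\vphi=\rho(x-\cdot)$ gives
\[
g_t(x)=g_0(x)+\int_0^tQ_s(x)ds,\qquad
Q_s(x)=\iint L[\rho(x-\cdot)](v,v_*)f_s(dv)f_s(dv_*).
\]
The derivatives of $\rho$ are integrable, so \eqref{eq:int} shows that
$\|Q_s\|_1\le C_\rho(J_\ga(f_s)+m_2(f_s))$, which is integrable on $[0,T]$. The
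same is true for $\tg$. By Lemma \ref{lem:lip}, $D$ is absolutely continuous.

Next, apply Lebesgue's differentiation theorem to $s\mapsto\|Q_s-q\|_1$, for each
$q$ in a countable dense subset of $L^1(\R^3)$. For almost every $t$ and all such
$q$, we get
$\limsup_{h\downarrow0}h^{-1}\int_t^{t+h}\|Q_s-Q_t\|_1ds\le2\|Q_t-q\|_1$. Hence,
for almost every $t$,
\begin{equation}\label{eq:leb}
\|g_{t+h}-g_t-hQ_t\|_1=o(h)\qquad\text{as }h\downarrow0.
\end{equation}
From now on, $t\in(0,T)$ is a fixed time at which $J(t)<\infty$, $D'(t)$ exists,
and \eqref{eq:leb} and its analogue for $\tg$ hold.

\vip

{\it Step 2.} We now compare $g_{t+h}$ with one Euler step. Take $(U,\tU,V,\tV)$
from Proposition \ref{prop:coupling}, a copy $(V_*,\tV_*)$ of $(V,\tV)$, and a
standard Gaussian vector $G$ in $\R^3$, these three objects being independent. Set
\[
X=V-V_*,\qquad A=|X|^{\ga/2}X\times G,\qquad B=b(X),\qquad U_h=U+\sqrt hA+hB.
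\]
Define $\tX,\tA,\tB,\tU_h$ in the same way from $\tU,\tV,\tV_*$, with the same $G$.
Since $J(t)<\infty$, the vectors $X$ and $\tX$ are almost surely nonzero. For
$x,\xi\in\R^3$ we have
\begin{equation}\label{eq:cross}
\E[(\xi\cdot(x\times G))^2]=|\xi\times x|^2=|x|^2|\xi|^2-(x\cdot\xi)^2,
\qquad\E[|x\times G|^2]=2|x|^2.
\end{equation}
Thus, given all the variables other than $G$, the vector $A$ is centered with
covariance $a(X)$. Also, $\E[|A|^2+|B|]<\infty$ by \eqref{eq:int}. The same holds
for $\tA$ and $\tB$.

The vector $U-V$ has density $\rho$ and is independent of $(V,V_*,G)$. Therefore
$U_h$ has a density $g^h$, and for any measurable $\psi:\R^3\to[-1,1]$,
\[
\int\psi g^h=\E[\vphi(V+\sqrt hA+hB)],\qquad\text{where}\qquad
\vphi(v)=\int\psi(x)\rho(x-v)dx.
\]
As $\psi$ varies, $\vphi$ stays in a bounded subset of $C^3_b$. So Lemma
\ref{lem:taylor}, \eqref{eq:L} and Fubini's theorem give, uniformly in $\psi$,
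\[
\int\psi g^h=\E[\vphi(V)]+h\,\E[L\vphi(V,V_*)]+o(h)=\int\psi\,(g_t+hQ_t)+o(h).
\]
In other words, $\|g^h-g_t-hQ_t\|_1=o(h)$. Together with \eqref{eq:leb}, and with
the same argument for the density $\tg^h$ of $\tU_h$, this proves that
\begin{equation}\label{eq:euler}
\|g_{t+h}-g^h\|_1+\|\tg_{t+h}-\tg^h\|_1=o(h).
\end{equation}

\vip

{\it Step 3.} By Lemma \ref{lem:lip} and \eqref{eq:euler},
\[
D(t+h)\le\cT_c(g^h,\tg^h)+o(h)\le\E[c(U_h-\tU_h)]+o(h).
\]
We expand the right-hand side by Lemma \ref{lem:taylor}, applied to $\vphi=c$ and
to the triple $(U-\tU,A-\tA,B-\tB)$. The term of order zero is
$\E[c(U-\tU)]=D(t)$. Using \eqref{eq:c} and $|U-\tU|\le\Delta$ in the term of order
$h$, we obtain
\begin{equation}\label{eq:Dprime}
D'(t)\le\E\big[|A-\tA|^2+2\Delta|B-\tB|\big].
\end{equation}

\vip

{\it Step 4.} It remains to bound this expectation. Put
$\Delta_*=|V_*-\tV_*|+2\eps$ and $M=|X|^\ga+|\tX|^\ga$, and note that
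$|X-\tX|\le\Delta+\Delta_*$. By \eqref{eq:cross} and Lemma \ref{lem:coef}, used with
$\theta=\ga/2$ and with $\theta=\ga$,
\begin{align*}
\E[|A-\tA|^2]&=2\,\E\Big[\big||X|^{\ga/2}X-|\tX|^{\ga/2}\tX\big|^2\Big]
\le2(1+|\ga|/2)^2\,\E[M(\Delta+\Delta_*)^2],\\
\E[2\Delta|B-\tB|]&=4\,\E\Big[\Delta\big||X|^{\ga}X-|\tX|^{\ga}\tX\big|\Big]
\le4(1+|\ga|)\,\E[M(\Delta+\Delta_*)^2].
\end{align*}
The two constants add up to $C_\ga/4$. Now $(V,\tV)$ and $(V_*,\tV_*)$ are
independent, and both have marginals $f_t$ and $\tf_t$. By the definition of
$J_\ga$, we thus have $\E[M\,|\,V,\tV]\le J(t)$ and $\E[M\,|\,V_*,\tV_*]\le J(t)$.
Consequently
\[
\E[M(\Delta+\Delta_*)^2]\le2\,\E[M\Delta^2]+2\,\E[M\Delta_*^2]
\le4J(t)\,\E[\Delta^2].
\]
So \eqref{eq:Dprime} yields $D'(t)\le C_\ga J(t)\E[\Delta^2]$, and Proposition
\ref{prop:coupling}-(ii) completes the proof.
\end{proof}

We can now remove the regularization.

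\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a pair that is optimal for $\cW_2^2(f_0,\tf_0)$, and add to both components
the same independent vector with density $\rho$. Since $c(x)\le|x|^2$, this shows
that $D(0)\le\cW_2^2(f_0,\tf_0)$. Proposition \ref{prop:coupling}-(ii), Proposition
\ref{prop:diff} and Gronwall's lemma then give, for every $t\in[0,T]$,
\begin{align*}
\cW_2^2(f_t,\tf_t)&\le r_\eps(t)+D(t)\\
&\le r_\eps(t)+\Big(\cW_2^2(f_0,\tf_0)+C_\ga\int_0^tJ(s)r_\eps(s)ds\Big)
\exp\Big(C_\ga\int_0^tJ(s)ds\Big).
\end{align*}
For $x\ge2$, we have $k_\eps(x)\le5x^2$, and $k_\eps(x)\to0$ as $\eps\to0$. Since
$f,\tf\in L^\infty([0,T],\cP_2)$, it follows that $r_\eps(s)$ is bounded uniformly in
$\eps$ and $s$, and tends to $0$ for each $s$. As $J$ is integrable, we conclude by
letting $\eps\to0$ and using dominated convergence.
\end{proof}

\section{Applications}\label{sec:appli}

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
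Let $p'$ be the conjugate exponent of $p$. The condition $p>3/(3+\ga)$ means that
$|\ga|p'<3$, so that $K=(\int_{|x|\le1}|x|^{\ga p'}dx)^{1/p'}$ is finite. For a
probability density $g$, we separate the regions $|v-v_*|>1$ and $|v-v_*|\le1$, and
apply H\"older's inequality on the second one. This gives $J_\ga(g)\le1+K\|g\|_p$.
Hence $L^1([0,T],L^p)\subset L^1([0,T],\cJ_\ga)$, and Theorem \ref{thm:main} shows
that two solutions in the stated class with the same initial condition coincide.
\end{proof}

\end{document}
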